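\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}\hspace{0.5cm}\emph{#2}\par\smallskip\noindent}
\numberwithin{equation}{section}

\begin{document}

\title[The vortex method without exponentially fine grids]{Lagrangian and conservative solutions of the 2D Euler equations by the vortex method without exponentially fine grids}
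\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For unbounded vorticity, the vortex method with blob size $\e$ is known to produce Lagrangian and conservative solutions of the 2D Euler equations when the mesh size $h$ is at most $\exp(-C\e^{-2})$. We prove that the limits are Lagrangian, for $L^1$ vorticity, as soon as $h$ is smaller than every power of $\e$. If $h\leq\exp(-\e^{-a})$ for some $a>0$, they are conservative in the largest rearrangement invariant class of data with finite energy. For $n$ randomly placed blobs of each sign and vorticity in $L\log L$, both properties hold almost surely whenever $n\e^2\to\infty$. This condition is optimal for the strong convergence of the vorticity.
\end{abstract}

\maketitle

\section{Introduction}
An ideal incompressible fluid filling the plane is governed by the Euler equations
\begin{equation}\label{eq:eu}
\begin{cases}
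\partial_t v+(v\cdot\nabla)v+\nabla p=0,\\
\dive v=0,\\
v(0,\cdot)=v_0,
\end{cases}
\end{equation}
for the velocity $v$ and the pressure $p$. The vorticity $\omega=\curl v$ solves
\begin{equation}\label{eq:vort}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=K*\omega,\qquad K(x)=\frac{1}{2\pi}\frac{x^\perp}{|x|^2},
\end{equation}
with $\omega(0,\cdot)=\omega_0$. A smooth solution is \emph{Lagrangian}, in that its vorticity is carried by the flow of $v$, and \emph{conservative}, in that $\|v(t)\|_{L^2}$ does not depend on time. If $\omega_0$ is unbounded, Yudovich's uniqueness theorem \cite{Y} does not apply; for non-uniqueness see the recent preprints \cite{Ch,Co,HQSZ}. One then asks which of the two properties are inherited by the limits of a given approximation.

We study this question for the \emph{vortex-blob method}, in which the vorticity is replaced by finitely many rigid blobs of radius $\e$, initially at distance about $h$ from each other. The number of blobs is of order $h^{-2}$, so the relation between $h$ and $\e$ determines the cost of the method.

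\medskip

The convergence of the method for rough data was first studied by DiPerna and Majda \cite{DPM} and by Beale \cite{Be}, under a condition of the form
\begin{equation}\label{eq:exp}
h\leq \exp(-C\e^{-2}).
\end{equation}
Under the same condition, Ciampa, Crippa and Spirito \cite[Theorems 4.3 and 5.6]{CCS} proved that the limits are Lagrangian for $\omega_0\in L^1_c\cap H^{-1}_{\mathrm{loc}}$, and conservative for $\omega_0\in L^p_c$, $p>1$, with zero mean. Ciampa \cite{Ci} extended the conservation of the energy to $L(\log L)^\alpha$ with $\alpha>1/2$, still assuming \eqref{eq:exp}. We recall that every weak solution with vorticity in $L^\infty_tL^{3/2}_x$ is conservative \cite{CFLS}. For vanishing viscosity limits, the energy balance has been studied in \cite{JLLN} up to the Lorentz space $L^{(1,2)}$. This is the largest rearrangement invariant space contained in $H^{-1}_{\mathrm{loc}}$, and it contains $L(\log L)^{1/2}$, see \cite{Li,LNT}.

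\medskip

The results available without \eqref{eq:exp} are of a different kind. For vorticity of one sign, Liu and Xin \cite{LX} obtained weak solutions when $h\leq C\e$, and point vortices were treated by Schochet \cite{Sc2}. These works give neither of the two properties above. Mean-field convergence of point vortices is known for bounded non-negative vorticity \cite{Ro}, by a stability estimate around the Yudovich solution. Lanthaler \cite{La} proved that the limits of the blob method are conservative under a non-concentration assumption on the computed vorticity.

\medskip

In this paper we remove \eqref{eq:exp}. Let $\omega_0$ have compact support and write
\begin{equation}\label{eq:kappa}
h=\e^{1+\kappa},\qquad\text{that is,}\qquad \kappa=\frac{\log(\e/h)}{|\log\e|}.
\end{equation}
Our main results are Theorems \ref{thm:lag} and \ref{thm:en}, which give the following.
\begin{itemize}
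\item[(a)] For the scheme of \cite{Be,CCS} and every $\omega_0\in L^1$, it is enough that $\kappa\to\infty$, however slowly. Then, up to subsequences, the vorticities converge in $C([0,T];L^1)$ to a Lagrangian solution.
\item[(b)] Suppose moreover that $\omega_0$ has zero mean. Then the velocities converge in $C([0,T];L^2)$, and the limit is conservative, in each of these cases:
\[
\begin{array}{ll}
\omega_0\in L^p,\ p\geq 3/2, & \text{with no further condition};\\[2pt]
\omega_0\in L^p,\ 1<p<3/2,\quad & h\leq\exp(-|\log\e|^{1+p'/2}),\quad p'=p/(p-1);\\[2pt]
\omega_0\in L^{(1,2)}, & h\leq \exp(-\e^{-a})\ \text{ for some }a>0.
\end{array}
\]
\item[(c)] Suppose instead that $n=h^{-2}$ blobs of each sign are placed independently at random. For $\omega_0\in L\log L$, and hence for every $p>1$, the conclusions of (a) and (b) hold almost surely under the sole condition $h=o(\e)$ on the parameters. With an explicit mollification of the datum, the conclusion of (a) holds under this condition for every $\omega_0\in L^1$.
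\end{itemize}
The condition in (c) is optimal: without it the vorticities do not converge strongly even at time zero (Proposition \ref{prop:sharp}). We do not know whether $h=o(\e)$ is enough on a deterministic grid.

As in \cite{Be,CCS}, we compare the blobs with the solution of the linear transport equation driven by the approximate velocity. Condition \eqref{eq:exp} arises there because the stretching of \emph{every} cell of the grid is bounded through the Lipschitz constant of this velocity. We control only \emph{most} of the cells, by integrating the logarithm of the stretching, an idea due to Crippa and De Lellis \cite{CDL}. This requires only an $L^1$ bound on the velocity gradient, and a bound of order $|\log\e|$ holds wherever the blobs are.

For random blobs we remove this logarithm by an entropy estimate based on Liouville's theorem. Entropy bounds are a familiar tool for vortex systems, see \cite{FHM} for the viscous case. The difficulty here is that the plane has infinite area, and blobs of both signs may travel far and spread out. We handle it by estimating the area occupied by the blobs at all dyadic scales.

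\subsection*{Organization of the paper}
Section 2 collects notations, the stability theorem for the transport equation and two estimates for the Biot--Savart law. Section 3 describes the two schemes and contains the a priori estimates. The Lagrangian property is proved in Section 4 and the conservation of the energy in Section 5.

\section{Notations and Preliminaries}
\subsection{Notations}
We write $|E|$ for the Lebesgue measure of $E$, $B_r(x)$ for open balls and $B_r=B_r(0)$. A subscript $c$ indicates compact support. We set $\beta(s)=s\log(e+s)$. This function is convex and increasing on $[0,\infty)$, and $\beta(\lambda s)\leq C_\lambda\beta(s)$. For $f\in L^1(\R^2)$ let
\[
\Phi_f(s)=\sup_{|E|\leq s}\int_E|f|=\sup\Big\{\int|f|g\ :\ 0\leq g\leq 1,\ \int g\leq s\Big\}.
\]
The function $\Phi_f$ is non-decreasing, concave and continuous, with $\Phi_f(0)=0$. A function $f\in L^1_c$ belongs to $L\log L$ if $\int\beta(|f|)<\infty$, and to $L^{(1,2)}$ if
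\[
\int_0^1\Phi_f(s)^2\,\frac{\mathrm{d}s}{s}<\infty .
\]
The radially decreasing rearrangement of $|f|$ generates a velocity of modulus $\Phi_f(\pi|x|^2)/(2\pi|x|)$. Thus $f\in L^{(1,2)}$ exactly when this rearrangement has locally finite energy.

Let $\Q_r$ be the family of squares $r(z+[-\frac12,\frac12)^2)$, $z\in\Z^2$. For a finite measure or an integrable function $\nu$, we denote by $P_r\nu$ the function equal to $r^{-2}\nu(Q)$ on each $Q\in\Q_r$. Neither $P_r$ nor the convolution with a probability density increases $\Phi_f$ or $\int\beta(|f|)$.

We will use McDiarmid's inequality \cite{McD}. If $Z$ is a function of $N$ independent random variables, and changing one of them changes $Z$ by at most $c$, then
\begin{equation}\label{eq:mcd}
\PP(|Z-\EE Z|\geq\eta)\leq 2\exp\big(-2\eta^2/(Nc^2)\big)\qquad\text{for all }\eta>0 .
\end{equation}

\subsection{Linear transport equation}
A \emph{regular Lagrangian flow} of a divergence-free field $b$ is a map $X(t,x)$ such that each $X(t,\cdot)$ preserves the Lebesgue measure and, for a.e.\ $x$, the curve $X(\cdot,x)$ is an absolutely continuous solution of $\dot X=b(t,X)$ starting at $x$.

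\begin{defn}
Let $\omega_0\in L^1(\R^2)$, $v_0=K*\omega_0$, $\omega\in C([0,T];L^1(\R^2))$ and $v=K*\omega$.
\begin{itemize}
\item The pair $(v,\omega)$ is a \emph{Lagrangian solution} if $\omega(t)=\omega_0\circ X(t,\cdot)^{-1}$ for an a.e.\ invertible regular Lagrangian flow $X$ of $v$.
\item The field $v$ is a \emph{weak solution} if $v\in L^\infty((0,T);L^2_{\mathrm{loc}})$ and
\[
\int v(t)\cdot\psi\de x=\int v_0\cdot\psi\de x+\int_0^t\!\!\int v\otimes v:\nabla\psi\de x\de s
\]
for all $t\in[0,T]$ and all divergence-free $\psi\in C_c^\infty(\R^2;\R^2)$.
\item A weak solution is \emph{conservative} if $v\in C([0,T];L^2(\R^2))$ and $\|v(t)\|_{L^2}=\|v_0\|_{L^2}$ for all $t\in[0,T]$.
\end{itemize}
\end{defn}

A change of variables shows that a Lagrangian solution is a renormalized solution of \eqref{eq:vort} and preserves all $L^p$ norms of the vorticity. The next statement is the existence and stability theorem of Bouchut and Crippa \cite{BC}, specialized to Biot--Savart fields; see also \cite{BBC} and \cite[Theorem 2.5]{CCS}.

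\begin{thm}\label{thm:stab}
Let $\omega^k$ be a bounded sequence in $L^\infty((0,T);L^1(\R^2))$ and let $\omega$ belong to the same space. The fields $K*\omega^k$ and $K*\omega$ have unique regular Lagrangian flows $X^k$ and $X$, which are a.e.\ invertible. If $K*\omega^k\to K*\omega$ in $L^1((0,T);L^1_{\mathrm{loc}})$ and $f^k\to f$ in $L^1(\R^2)$, then
\[
f^k\circ X^k(t,\cdot)^{-1}\to f\circ X(t,\cdot)^{-1}\qquad\text{in }C([0,T];L^1(\R^2)).
\]
\end{thm}

\subsection{The Biot--Savart law}
Fix a radial function $\varphi\in C_c^\infty(B_1)$ with $\varphi\geq0$ and $\int\varphi=1$. Set $\varphi_r=r^{-2}\varphi(\cdot/r)$ and $K_r=K*\varphi_r$. Then $K_r(z)=K(z)\int_{B_{|z|}}\varphi_r$. Hence $K_r$ is odd and divergence-free, and
\begin{equation}\label{eq:kernel}
|K-K_r|\leq|K|\one_{B_r},\qquad |\nabla^kK_r(z)|\leq \frac{C}{(r+|z|)^{1+k}},\quad k=0,1,2.
\end{equation}
The following two lemmas are essentially classical. The first is Zygmund's inequality, and for the second compare \cite{Li,LNT}.

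\begin{lem}\label{lem:zyg}
For $f\in C_c^\infty(\R^2)$ and $E$ measurable,
\[
\int_E|\nabla (K*f)|\leq |E|+C\int\beta(|f|).
\]
\end{lem}
\begin{proof}
The operator $f\mapsto\nabla(K*f)$ is of weak type $(1,1)$ and bounded on $L^2$. Splitting $f$ at height $\lambda$ gives
\[
|\{|\nabla (K*f)|>\lambda\}|\leq \frac C\lambda\int_{|f|>\lambda}|f|+\frac C{\lambda^2}\int_{|f|\leq\lambda}|f|^2 .
\]
It remains to integrate over $\lambda>1$.
\end{proof}

\begin{lem}\label{lem:rear}
Let $\Psi:(0,\infty)\to[0,\infty)$ be bounded and non-decreasing, with $\int_0^1\Psi(s)^2\de s/s<\infty$. Then
\[
\sup\big\{\|(K-K_r)*f\|_{L^2}\ :\ f\in L^1,\ \Phi_f\leq\Psi\big\}
\]
is finite for $r\leq1$ and tends to $0$ as $r\to0$.
\end{lem}
\begin{proof}
The function $a_r(z)=|z|^{-1}\one_{B_r}(z)$ satisfies $a_r*a_r(z)\leq C\log^+(4r/|z|)$. By \eqref{eq:kernel},
\[
\|(K-K_r)*f\|_{L^2}^2\leq C\int_0^{4r}\Big(\iint_{|y-z|<\sigma}|f(y)||f(z)|\de y\de z\Big)\frac{\mathrm{d}\sigma}{\sigma}.
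\]
For fixed $\sigma$, arrange the non-zero numbers $\int_Q|f|$, $Q\in\Q_\sigma$, as $c_1\geq c_2\geq\dots$. The double integral is at most $9\sum_kc_k^2$, and $kc_k\leq\Psi(k\sigma^2)$. Therefore
\[
\|(K-K_r)*f\|_{L^2}^2\leq C\sum_{k\geq1}\frac1{k^2}\int_0^{16kr^2}\Psi(s)^2\,\frac{\mathrm{d}s}{s}.
\]
For $r\leq1$ the last integral is at most $C_\Psi(1+\log k)$, and we conclude by dominated convergence.
\end{proof}

\section{The vortex blob method}
\subsection{Description of the method}
Fix $T>0$ and $\omega_0\in L^1_c(\R^2)$, not identically zero and supported in $B_{R-3}$. We set
\[
m=\|\omega_0\|_{L^1},\quad \Gamma=\int\omega_0,\quad \Phi=\Phi_{\omega_0},\quad v_0=K*\omega_0,\quad V=\Gamma K_1 .
\]
The parameters $\e,h\in(0,\frac12)$ and $\delta\in[0,1)$ run along sequences tending to zero. We use $\e$ as the only index and discard finitely many terms when needed. Let $j_\delta\geq 0$ be a standard mollifier supported in $B_\delta$. The value $\delta=0$, meaning no mollification, is allowed. Constants $C$ depend only on $\omega_0$, $T$ and the profiles $\varphi$ and $j$. The step function
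\[
f^\e=P_h(j_\delta*\omega_0)
\]
converges to $\omega_0$ in $L^1$ and satisfies
\begin{equation}\label{eq:f}
\Phi_{f^\e}\leq\Phi,\qquad \int\beta(|f^\e|)\leq\int\beta(|\omega_0|),\qquad \|f^\e\|_{L^\infty}\leq \frac{C}{\max\{\delta,h\}^2}.
\end{equation}
We choose the circulations $\Gamma_i$ and the initial positions $\alpha_i$, $1\leq i\leq N$, in one of two ways.
\begin{itemize}
\item[(G)] \emph{Grid.} There is one blob for each $Q\in\Q_h$ on which $f^\e\neq0$. Its circulation is $\int_Qf^\e$ and it starts at an arbitrary point of $Q$. Taking the centres gives the scheme of \cite{Be,CCS}.
\item[(R)] \emph{Random sample.} Here $h=n^{-1/2}$, where $n$ runs along an increasing sequence of integers. Let $m_\pm=\|(f^\e)^\pm\|_{L^1}$. For each sign such that $\omega_0^\pm\not\equiv0$ there are $n$ blobs of circulation $\pm m_\pm/n$, whose initial positions have density $(f^\e)^\pm/m_\pm$. All $N\in\{n,2n\}$ positions are independent. The samples for different $n$ are defined on one probability space, with arbitrary joint law.
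\end{itemize}
In both cases $\sum_i|\Gamma_i|\leq m$ and $\sum_i\Gamma_i=\Gamma$. The blobs move according to
\begin{equation}\label{eq:ode}
\dot X_i=\sum_{k=1}^N\Gamma_kK_\e(X_i-X_k),\qquad X_i(0)=\alpha_i,
\end{equation}
and we define
\[
\mu^\e_t=\sum_i\Gamma_i\delta_{X_i(t)},\quad |\mu^\e_t|=\sum_i|\Gamma_i|\delta_{X_i(t)},\quad \omega^\e(t)=\varphi_\e*\mu^\e_t,\quad v^\e(t)=K_\e*\mu^\e_t .
\]
The field $v^\e=K*\omega^\e$ is smooth and divergence-free, and $|v^\e|\leq C_0/\e$. Its flow $X^\e$ preserves the Lebesgue measure, and $X_i(t)=X^\e(t,\alpha_i)$. Since $K_\e$ is odd, for $\zeta\in C^2(\R^2)$ we have the symmetrized identity of \cite{De,Sc1}:
\begin{equation}\label{eq:sym}
\frac{\mathrm{d}}{\mathrm{d}t}\int\zeta\de\mu^\e_t=\frac12\iint K_\e(y-z)\cdot\big(\nabla\zeta(y)-\nabla\zeta(z)\big)\de\mu^\e_t(y)\de\mu^\e_t(z).
\end{equation}
The integrand on the right is bounded by $C\|\nabla^2\zeta\|_{L^\infty}$.

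\subsection{A priori estimates}
In the rest of this section we assume $h=o(\e)$. We set
\[
\ell=h\quad\text{for (G)},\qquad\qquad \ell=\sqrt{h\e}\quad\text{for (R)}.
\]
In both cases $\ell=o(\e)$ and, for small $\e$, $\log(\e/2\ell)\geq\frac14\log(\e/h)$. We begin with the initial data.

\begin{lem}\label{lem:init}
For (G), and almost surely for (R),
\[
P_\ell\mu^\e_0\to\omega_0\quad\text{and}\quad P_\ell|\mu_0^\e|\to|\omega_0|\qquad\text{in }L^1(\R^2).
\]
If $v_0\in L^2_{\mathrm{loc}}$, then moreover $v_0-V\in L^2(\R^2)$ and $\|v^\e(0)-v_0\|_{L^2(\R^2)}\to0$.
\end{lem}
\begin{proof}
For (G) we have $P_\ell\mu_0^\e=f^\e$ and $P_\ell|\mu_0^\e|=|f^\e|$. For (R), fix a sign. Let $\nu$ be the empirical probability measure of the corresponding $n$ points and let $q$ be their law. At most $C\ell^{-2}$ squares contribute to
\[
Z=\|P_\ell\nu-P_\ell q\|_{L^1}=\sum_{Q\in\Q_\ell}|\nu(Q)-q(Q)|,
\]
so $\EE Z\leq\sum_Q\sqrt{q(Q)/n}\leq Ch/\ell\to0$. Moving one point changes $Z$ by at most $2/n$. By \eqref{eq:mcd} with $\eta=n^{-1/4}$ and the Borel--Cantelli lemma, $Z\to0$ almost surely. Since $m_\pm P_\ell q=P_\ell(f^\e)^\pm\to\omega_0^\pm$ in $L^1$, the first claim follows.

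Let $v_0\in L^2_{\mathrm{loc}}$. Since $v_0-V=O(|x|^{-2})$ at infinity, $v_0-V\in L^2$. As $\nabla V\in L^2$, it follows that
\[
\|K_\e*j_\delta*\omega_0-v_0\|_{L^2}=\|\varphi_\e*j_\delta*v_0-v_0\|_{L^2}\to0 .
\]
If a signed measure $\nu$ has total variation at most $2m$ and $\nu(Q)=0$ for all $Q\in\Q_h$, then $\|K_\e*\nu\|_{L^2}\leq Ch\|\nabla K_\e\|_{L^2}\leq Ch/\e$. Taking $\nu=f^\e-j_\delta*\omega_0$ gives $\|K_\e*f^\e-v_0\|_{L^2}\to0$. Taking $\nu=\mu_0^\e-f^\e$ concludes the proof for (G). For (R),
\[
v^\e(0)-K_\e*f^\e=\sum_i\Gamma_i\big(K_\e(\cdot-\alpha_i)-\EE K_\e(\cdot-\alpha_i)\big).
\]
The summands are independent and centred. Their $L^2$ norms are at most $C|\log\e|^{1/2}/n$, because $\|K_\e(\cdot-a)-K_\e(\cdot-b)\|_{L^2}^2\leq C|\log\e|$ for $a,b\in B_R$. Since $|\log\e|\leq\log n$, the norm of the sum has expectation at most $C(\log n/n)^{1/2}$. It tends to zero almost surely, again by \eqref{eq:mcd} with $\eta=n^{-1/4}$.
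\end{proof}

Following \cite{Be,CCS}, we compare the blobs with functions transported exactly by $v^\e$, namely
\[
\bar\omega^\e(t)=(P_\ell\mu_0^\e)\circ X^\e(t,\cdot)^{-1},\qquad \bar\sigma^\e(t)=(P_\ell|\mu_0^\e|)\circ X^\e(t,\cdot)^{-1}.
\]
Let $Q_i\subset B_R$ be the square of $\Q_\ell$ that contains $\alpha_i$, and set
\[
g_r(t,x)=\sup_{B_r(x)}|\nabla (K_r*\mu^\e_t)|,\qquad \Lambda^\e=\int_0^T\!\!\int_{X^\e(t,B_R)}g_\e(t,x)\de x\de t .
\]

\begin{lem}\label{lem:comp}
There is a set $E^\e\subset B_R$ with $|E^\e|\leq 8\Lambda^\e/\log(\e/h)$ such that
\begin{equation}\label{eq:close}
|X^\e(t,y)-X_i(t)|\leq\sqrt{\e\ell}\qquad\text{for all }i,\ y\in Q_i\setminus E^\e,\ t\in[0,T].
\end{equation}
Moreover, for all $t\in[0,T]$,
\begin{equation}\label{eq:comp}
\|\omega^\e(t)-\varphi_\e*\bar\omega^\e(t)\|_{L^1}+\big\|\varphi_\e*|\mu^\e_t|-\varphi_\e*\bar\sigma^\e(t)\big\|_{L^1}\leq C\sqrt{\frac\ell\e}+4\int_{E^\e}P_\ell|\mu_0^\e| .
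\end{equation}
\end{lem}
\begin{proof}
Define
\[
E^\e=\Big\{y\in B_R\ :\ \int_0^Tg_\e(t,X^\e(t,y))\de t\geq\frac12\log\frac{\e}{2\ell}\Big\}.
\]
The bound on $|E^\e|$ is Chebyshev's inequality, since the flow preserves the measure. Let $y\in Q_i\setminus E^\e$ and $d(t)=|X^\e(t,y)-X_i(t)|$, so that $d(0)\leq\sqrt2\,\ell$. As long as $d<\e$, the segment joining the two points lies in $B_\e(X^\e(t,y))$, and so $d'\leq g_\e(t,X^\e(t,y))\,d$. This gives $d(t)\leq\sqrt2\,\ell\sqrt{\e/2\ell}=\sqrt{\e\ell}<\e$. Thus $d$ never reaches $\e$, and \eqref{eq:close} holds. Next,
\[
\omega^\e(t)-\varphi_\e*\bar\omega^\e(t)=\sum_i\frac{\Gamma_i}{\ell^2}\int_{Q_i}\big[\varphi_\e(\cdot-X_i(t))-\varphi_\e(\cdot-X^\e(t,y))\big]\de y .
\]
The bracket has $L^1$ norm at most $\|\nabla\varphi\|_{L^1}\sqrt{\ell/\e}$ if $y\notin E^\e$, and at most $2$ otherwise. The second term in \eqref{eq:comp} is treated in the same way, with $|\Gamma_i|$ in place of $\Gamma_i$.
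\end{proof}

In this proof the gradient is evaluated only along the trajectory of $y$, so no information on the distribution of the blobs was needed. The same is true of the next bound.

\begin{lem}\label{lem:log}
We have $\Lambda^\e\leq C|\log\e|$. In particular, $|E^\e|\leq C/\kappa$, with $\kappa$ as in \eqref{eq:kappa}.
\end{lem}
\begin{proof}
By \eqref{eq:kernel}, $g_\e(t,x)\leq C\sum_i|\Gamma_i|(\e+|x-X_i(t)|)^{-2}$. The integral of $(\e+|x-X_i(t)|)^{-2}$ over a set of measure $|B_R|$ is largest when the set is $B_R(X_i(t))$, and is then at most $C|\log\e|$.
\end{proof}

To control the energy we use the Hamiltonian of \eqref{eq:ode}, as in \cite{LX}.

\begin{lem}\label{lem:ham}
For all $t\in[0,T]$,
\[
\Big|\|v^\e(t)-V\|_{L^2}^2-\|v^\e(0)-V\|_{L^2}^2\Big|\leq C|\Gamma|+C\sup_{s\in[0,T],\,x\in\R^2}|\mu^\e_s|(B_{2\e}(x)).
\]
\end{lem}
\begin{proof}
Let $G=\frac1{2\pi}\log|\cdot|$, so that $K=\nabla^\perp G$. The function $\omega^\e-\Gamma\varphi$ is smooth, compactly supported and has zero mean. An integration by parts gives
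\[
\|v^\e(t)-V\|_{L^2}^2=-\iint (G*\varphi_\e*\varphi_\e)(y-z)\de\mu^\e_t\de\mu_t^\e+2\Gamma\int G*\varphi*\varphi_\e\de\mu^\e_t+c,
\]
where $c$ does not depend on $t$. By \eqref{eq:sym}, the time derivative of the second term is at most $C|\Gamma|$ in modulus. In the first term write $G*\varphi_\e*\varphi_\e=G*\varphi_\e+D(\cdot/\e)$, with $D=G*(\varphi*\varphi-\varphi)$. The function $D$ is bounded, and it vanishes outside $B_2$ by Newton's theorem. Its contribution is therefore bounded by the last term in the statement. Finally, $\iint(G*\varphi_\e)(y-z)\de\mu^\e_t\de\mu^\e_t$ is constant in time. Indeed, with $\psi=G*\omega^\e$, its derivative is $2\sum_i\Gamma_i(\nabla\psi\cdot\nabla^\perp\psi)(X_i)=0$.
\end{proof}

\subsection{The random case}
We now improve Lemma \ref{lem:log} for the scheme (R). We may assume $N\e^2\geq1$, and we note that $|\Gamma_i|\leq 2m/N$.

Let $J$ be the least integer with $2^J\e>R+C_0T/\e$. Then $J\leq C|\log\e|$, and up to time $T$ all the points $X_i(t)$ stay in $\Omega=[-2^J\e,2^J\e)^2$. For $0\leq k\leq J$, a \emph{square of level $k$} is a set $2^k\e(z+[0,1)^2)$ with $z\in\Z^2$. Given $\mathbf x=(x_1,\dots,x_N)\in\Omega^N$, let $N_Q$ be the number of indices $i$ with $x_i\in Q$, and call $Q$ \emph{occupied} if $N_Q>0$. Let $\NN_k(\mathbf x)$ be the number of occupied squares of level $k$. Let $\rho_{\mathbf x}$ be the probability density equal to $N_Q/(N\e^2)$ on each square $Q$ of level $0$. We set
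\[
S(\mathbf x)=\int\beta(\rho_{\mathbf x})\geq1,\qquad \tau(\mathbf x)=\sum_{k=0}^J\NN_k(\mathbf x).
\]
Thus $S$ measures the concentration of the blobs and $\tau$ their dispersion. We write $\rho_t$, $S(t)$, $\NN_k(t)$ and $\tau(t)$ for the values at $\mathbf X(t)=(X_1(t),\dots,X_N(t))$. The next lemma is deterministic. It shows that the blobs cannot disperse unless they have been concentrated before.

\begin{lem}\label{lem:spread}
For all $t\in[0,T]$, $r\geq\e$ and measurable $E\subset\R^2$,
\begin{equation}\label{eq:gr}
\int\beta(|\varphi_r*\mu^\e_t|)\leq CS(t),\qquad \int_Eg_r(t,x)\de x\leq |E|+CS(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:spread}
\e^2\tau(t)\leq C\Big(1+\int_0^tS(s)\de s\Big).
\end{equation}
\end{lem}
\begin{proof}
We prove \eqref{eq:gr} first and then apply it at each dyadic scale.
\step{1}{Proof of \eqref{eq:gr}.}
A square of level $0$ that meets $B_r(x)$ lies in $B_{3r}(x)$. Hence
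\[
|\varphi_r*\mu_t^\e|(x)\leq \frac{C}{r^2}\int_{B_{3r}(x)}\rho_t,
\]
and the first bound follows from Jensen's inequality. By \eqref{eq:kernel},
\[
g_r(t,x)\leq|\nabla (K*\varphi_r*\mu^\e_t)(x)|+C\sum_i\frac{r|\Gamma_i|}{(r+|x-X_i(t)|)^3}.
\]
The sum has $L^1$ norm at most $C$, and Lemma \ref{lem:zyg} applies to the first term.

\step{2}{The area occupied at scale $r$.}
Fix $k$, let $r=2^k\e$, and define
\[
\chi(t,x)=\Big(1-\frac1r\min_i|x-X_i(t)|\Big)^+,\qquad A(t)=\int\chi(t,x)\de x,\qquad U_t=\{\chi(t,\cdot)>0\}.
\]
The set $U_t$ is covered by the occupied squares of level $k$ and their neighbours. On the other hand, sorting the squares by the parity of their coordinates, we find at least $\NN_k/4$ points $X_i$ at mutual distance at least $r$. The balls of radius $r/2$ around them are disjoint, and $\chi\geq1/2$ on each. Therefore
\begin{equation}\label{eq:area}
|U_t|\leq 9r^2\NN_k(t)\leq CA(t).
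\end{equation}
The function $\chi$ is Lipschitz and $|\nabla\chi|\leq r^{-1}\one_{U_t}$. Almost everywhere, $\partial_t\chi=-v^\e(t,Y)\cdot\nabla\chi$, where $Y=Y(t,x)$ is the point of $\{X_i(t)\}_i$ nearest to $x$. The field $w=K_r*\mu^\e_t$ is divergence-free, so
\[
A'(t)=\int\big(w(x)-v^\e(t,Y)\big)\cdot\nabla\chi\de x .
\]
For $x\in U_t$ we have $|w(x)-w(Y)|\leq rg_r(t,x)$. Since $K_r-K_\e$ is bounded by $C/\e$ and vanishes outside $B_r$, we also have
\[
|w(Y)-v^\e(t,Y)|\leq \frac C\e|\mu^\e_t|(B_r(Y))\leq\frac C\e|\mu_t^\e|(B_{2r}(x)).
\]
The integral in $x$ of the right-hand side is at most $Cr^2/\e$. By \eqref{eq:gr} and \eqref{eq:area},
\[
A'(t)\leq\int_{U_t}g_r(t,x)\de x+\frac{Cr}\e\leq C\big(A(t)+S(t)+2^k\big).
\]

\step{3}{Sum over the scales.}
Since $A(0)\leq C(1+r^2)$, Gronwall's lemma and \eqref{eq:area} give
\[
\e^2\NN_k(t)\leq C4^{-k}A(t)\leq C\Big(\e^2+2^{-k}+4^{-k}\int_0^tS(s)\de s\Big).
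\]
We sum over $0\leq k\leq J$ and use $(J+1)\e^2\leq C$.
\end{proof}

Conversely, Liouville's theorem makes it unlikely that the blobs concentrate without dispersing. Combining the two facts gives the following bound.

\begin{prop}\label{prop:entropy}
For the scheme (R), set $S^\e_*=1+\int\beta(|f^\e|)$. Almost surely, for all large $n$,
\[
\sup_{t\in[0,T]}\int\beta(|\omega^\e(t)|)\leq CS_*^\e\qquad\text{and}\qquad\Lambda^\e\leq CS_*^\e .
\]
\end{prop}
\begin{proof}
By \eqref{eq:gr} it suffices to show that $\sup_tS(t)\leq CS_*^\e$.
\step{1}{A volume estimate.}
We claim that for every $b>0$ the set
\[
\mathcal A_b=\{\mathbf x\in\Omega^N\ :\ S(\mathbf x)>b+7\e^2\tau(\mathbf x)\}
\]
has Lebesgue measure at most $C2^Ne^{-Nb}$ in $\R^{2N}$.

Let $H(\mathbf x)=\int\rho_{\mathbf x}\log\rho_{\mathbf x}$. Since $\beta(s)-s\log s\leq e$, we have $S\leq H+3\e^2\tau$. Because $N\e^2\geq1$, it follows that $NH>Nb+4\tau$ on $\mathcal A_b$. Call the list of the numbers $N_Q$ at level $0$ the \emph{pattern} of $\mathbf x$. It determines $S$, $H$ and $\tau$. The configurations with a given pattern fill a set of measure
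\[
\e^{2N}\frac{N!}{\prod_QN_Q!}\leq\e^{2N}\prod_{Q\text{ occupied}}\Big(\frac N{N_Q}\Big)^{N_Q}=e^{-NH}.
\]

We now count the patterns with a given value of $\tau$. Record which of the four quarters of $\Omega$ are occupied. Then, level by level and in a fixed order, record which quarters of each occupied square of positive level are occupied. This word determines the occupied squares. It has at most $\tau+1$ letters, each a non-empty subset of a set of four elements, so there are at most $16^{\tau+1}$ such words. Once the occupied squares are known, there are at most $2^N$ ways of choosing positive numbers $N_Q$ with sum $N$. Since $16<e^4$,
\[
|\mathcal A_b|\leq\sum_{\tau\geq1}16^{\tau+1}\,2^Ne^{-Nb-4\tau}\leq C2^Ne^{-Nb}.
\]

\step{2}{Liouville's theorem.}
Let $q_i$ be the density of $\alpha_i$. It is constant on the squares of $\Q_h$, so $q_i\leq h^{-2}=n$. The masses $m_\pm$ that occur are bounded away from zero, and hence $\int q_i\log^+q_i\leq s_*:=CS_*^\e$. By \eqref{eq:mcd}, the event
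\[
\mathcal E=\Big\{\sum_i\log^+q_i(\alpha_i)\leq N(s_*+1)\Big\}
\]
fails with probability at most $2\exp(-2N/\log^2n)$. On $\mathcal E$, the joint density $\prod_iq_i(\alpha_i)$ of the initial positions is at most $e^{N(s_*+1)}$.

The vector field of \eqref{eq:ode} is divergence-free on $\R^{2N}$, because $\dive K_\e=0$. It does not depend on the sample, since the circulations are not random. Its flow thus preserves the Lebesgue measure. With $b=s_*+3$ we obtain, for each $t\in[0,T]$,
\[
\PP\big(\mathcal E\cap\{\mathbf X(t)\in\mathcal A_b\}\big)\leq e^{N(s_*+1)}|\mathcal A_b|\leq Ce^{-N}.
\]
We apply this at the times $t_l=l\e^2/C_0\in[0,T]$, $l=0,1,\dots$, of which there are at most $CN$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{eq:tl}
S(t_l)\leq b+7\e^2\tau(t_l)\qquad\text{for every }l.
\end{equation}

\step{3}{Conclusion.}
Let $t\in[0,T]$ and let $t_l$ be the last of these times with $t_l\leq t$. Between $t_l$ and $t$ each blob moves by at most $\e$. Hence $\rho_t$ is bounded by the sum of nine translates of $\rho_{t_l}$, and $S(t)\leq CS(t_l)$. By \eqref{eq:tl} and \eqref{eq:spread},
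\[
S(t)\leq C\Big(S^\e_*+\int_0^tS(s)\de s\Big),
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\section{Convergence to Lagrangian solutions}
We work under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] The scheme is (G) and $\kappa\to\infty$.
\item[(H2)] The scheme is (R), $n\e^2\to\infty$ and $\omega_0\in L\log L$.
\item[(H3)] The scheme is (R), $n\e^2\to\infty$ and $\max\{\delta,h\}\geq(h/\e)^a$ for some fixed $a>0$.
\end{itemize}
Each of them implies $h=o(\e)$. In (H1) and (H2) the sequence $\delta\to0$ is arbitrary. Hypothesis (H3) holds, for instance, if $n\e^2\to\infty$ and $\delta=h/\e$. It also holds with $\delta=0$ if $n\geq\e^{-2-\theta}$ for some $\theta>0$. For the scheme (R) we fix a sample for which the conclusions of Lemma \ref{lem:init} and Proposition \ref{prop:entropy} hold. Subsequences may depend on the sample.

\begin{lem}\label{lem:small}
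Under (H1), (H2) or (H3), the right-hand side of \eqref{eq:comp} tends to zero.
\end{lem}
\begin{proof}
Since $P_\ell|\mu_0^\e|$ converges in $L^1$, it suffices to show that $|E^\e|\to0$. Under (H1) this follows from Lemma \ref{lem:log}. For (R), Lemma \ref{lem:comp} and Proposition \ref{prop:entropy} give $|E^\e|\leq CS_*^\e/\log(\e/h)$. Under (H2), $S_*^\e$ is bounded by \eqref{eq:f}. Under (H3), we split $f^\e$ at a height $\lambda$ and use \eqref{eq:f} to get
\[
S_*^\e\leq1+m\log(e+\lambda)+\Phi(m/\lambda)\log\big(e+C(\e/h)^{2a}\big).
\]
As $\lambda$ is arbitrary, $S^\e_*=o(\log(\e/h))$.
\end{proof}

This leads to the first main result.

\begin{thm}\label{thm:lag}
Let $\omega_0\in L^1_c(\R^2)$ and assume (H1), (H2) or (H3). Then, almost surely in the last two cases, every subsequence has a further subsequence along which
\begin{equation}\label{eq:conv}
\omega^\e\to\omega\quad\text{and}\quad\varphi_\e*|\mu^\e|\to|\omega|\qquad\text{in }C([0,T];L^1(\R^2))
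\end{equation}
and $v^\e\to v=K*\omega$ in $C([0,T];L^1_{\mathrm{loc}}(\R^2))$, where $(v,\omega)$ is a Lagrangian solution with datum $\omega_0$. If $v_0\in L^2_{\mathrm{loc}}$, then $v^\e-V$ is bounded in $L^\infty((0,T);L^2(\R^2))$ and $v$ is a weak solution of \eqref{eq:eu}.
\end{thm}
\begin{proof}
We first find a weak limit and then identify it.
\step{1}{Compactness.}
By \eqref{eq:sym}, the functions $t\mapsto\int\zeta\de\mu^\e_t$ are equi-Lipschitz for each $\zeta\in C_c^\infty$. Along a subsequence we thus find measures $\omega(t)$, of total variation at most $m$, such that $\int\zeta\de\mu_t^\e\to\int\zeta\de\omega(t)$ uniformly in $t$ for every $\zeta\in C_0(\R^2)$. The same convergence holds for $\omega^\e(t)$ and, by Lemma \ref{lem:small}, for $\bar\omega^\e(t)$.

The function $\bar\omega^\e(t)$ is equimeasurable with $P_\ell\mu_0^\e$, which tends to $\omega_0$ in $L^1$. Hence $|\omega(t)|(U)\leq\Phi(|U|)$ for bounded open sets $U$. So $\omega(t)$ is absolutely continuous, and $\omega\in L^\infty((0,T);L^1)$.

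Let $v=K*\omega$. For fixed $r$ the kernel $K_r$ is Lipschitz and vanishes at infinity, so $K_r*\omega^\e\to K_r*\omega$ locally uniformly on $[0,T]\times\R^2$. Since $\|K-K_r\|_{L^1}\leq Cr$, we deduce that $v^\e\to v$ in $C([0,T];L^1_{\mathrm{loc}})$.

\step{2}{The Lagrangian property.}
Let $X$ be the regular Lagrangian flow of $v$. By Theorem \ref{thm:stab} and Lemma \ref{lem:init},
\[
\bar\omega^\e\to\omega_0\circ X(t,\cdot)^{-1},\qquad\bar\sigma^\e\to|\omega_0|\circ X(t,\cdot)^{-1}\qquad\text{in }C([0,T];L^1).
\]
By Step 1 the first limit is $\omega$, and so the second is $|\omega|$. Thus $(v,\omega)$ is a Lagrangian solution. Mollifications converge uniformly on compact subsets of $L^1$, so \eqref{eq:conv} follows from Lemma \ref{lem:small}. The second convergence in \eqref{eq:conv} implies
\begin{equation}\label{eq:nonconc}
\limsup_{\e\to0}\ \sup_{t,x}|\mu^\e_t|(B_r(x))\leq\Phi(\pi r^2),\qquad\lim_{L\to\infty}\limsup_{\e\to0}\ \sup_t|\mu_t^\e|(\R^2\setminus B_L)=0 .
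\end{equation}

\step{3}{The weak formulation.}
Let $v_0\in L^2_{\mathrm{loc}}$. By Lemmas \ref{lem:init} and \ref{lem:ham}, $v^\e(t)-V$ is bounded in $L^2$ uniformly in $t$ and $\e$, and hence so is $v(t)-V$. The rest is the argument of \cite{De,Sc1}. For $\zeta\in C_c^\infty$ let
\[
H_\zeta(y,z)=\tfrac12K(y-z)\cdot(\nabla\zeta(y)-\nabla\zeta(z)).
\]
This function is bounded, is continuous off the diagonal and vanishes at infinity. It equals the integrand in \eqref{eq:sym}, including the factor $\frac12$, where $|y-z|\geq\e$. By \eqref{eq:nonconc}, the region $\{|y-z|<r\}$ contributes at most $C_\zeta\Phi(\pi r^2)+o(1)$ to \eqref{eq:sym}. We cut this region off continuously, let $\e\to0$ and then let $r\to0$. This gives
\[
\int\zeta\,\omega(t)-\int\zeta\,\omega_0=\int_0^t\!\!\iint H_\zeta(y,z)\,\omega(s,y)\,\omega(s,z)\de y\de z\de s .
\]
Every divergence-free test field has the form $\psi=\nabla^\perp\zeta$ with $\zeta\in C^\infty_c$. The identities
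\[
\int\zeta\omega=-\int v\cdot\psi,\qquad\iint H_\zeta(y,z)\,\omega(y)\,\omega(z)\de y\de z=-\int v\otimes v:\nabla\psi
\]
hold for $\varphi_r*\omega$ and $\varphi_r*v$ by integration by parts. They pass to the limit $r\to0$ because $\omega\in L^1$ and $v\in L^2_{\mathrm{loc}}$. Hence $v$ is a weak solution.
\end{proof}

The condition $n\e^2\to\infty$ cannot be weakened, whatever the datum $\omega_0\not\equiv0$.

\begin{prop}\label{prop:sharp}
Consider the scheme (R) along a sequence with $n\e^2\leq C_1$. Then, almost surely, $\liminf\|\omega^\e(0)-\omega_0\|_{L^1}>0$.
\end{prop}
\begin{proof}
Let $\lambda(x)=\sum_i\PP(\alpha_i\in B_\e(x))$, so that $\int\lambda=\pi N\e^2\leq2\pi C_1$. Choose $M$ with $\Phi(2\pi C_1/M)\leq m/2$. Then $\int_{\{\lambda\leq M\}}|\omega_0|\geq m/2$. If $\lambda(x)\leq M$ and $n\geq2M$, each term of the sum is at most $M/n\leq 1/2$. Hence no $\alpha_i$ lies in $B_\e(x)$ with probability at least $e^{-2M}$, and in that case $\omega^\e(0,x)=0$. It follows that $Z=\|\omega^\e(0)-\omega_0\|_{L^1}$ satisfies $\EE Z\geq me^{-2M}/2$. Moving one point changes $Z$ by at most $2m/n$, so $Z-\EE Z\to0$ almost surely by \eqref{eq:mcd}.
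\end{proof}

\section{Conservation of the energy}
In this section $\Gamma=\int\omega_0=0$, which is necessary for $v_0\in L^2(\R^2)$. In particular $V=0$. We first show that no energy escapes to infinity, so that strong convergence depends only on the small scales. The lemma plays the role of the Serfati identity in \cite{CCS}.

\begin{lem}\label{lem:L2}
Let $\Gamma=0$ and consider a subsequence given by Theorem \ref{thm:lag}. If
\begin{equation}\label{eq:high}
\lim_{r\to0}\ \limsup_{\e\to0}\ \sup_{t\in[0,T]}\|(K-K_r)*\omega^\e(t)\|_{L^2}=0,
\end{equation}
then $v^\e\to v$ in $C([0,T];L^2(\R^2))$.
\end{lem}
\begin{proof}
Each $v^\e$ belongs to $C([0,T];L^2)$, because $\Gamma=0$. By \eqref{eq:high}, it suffices to show that for fixed $r\leq1$ the sequence
\[
u^\e=K_r*\omega^\e=(K_r*\varphi_\e)*\mu^\e
\]
is Cauchy in this space. By \eqref{eq:conv} it converges uniformly on $[0,T]\times\R^2$, so we only need to bound its tails.

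We have $|\nabla^k(K_r*\varphi_\e)(z)|\leq C_r(1+|z|)^{-1-k}$ for $k=1,2$. Since $\Gamma=0$, this gives $|u^\e(0,x)|\leq C_r|x|^{-2}$ for $|x|\geq2R$. Applying \eqref{eq:sym} to the components of $(K_r*\varphi_\e)(x-\cdot)$, we get
\[
|\partial_tu^\e(t,x)|\leq C_r\iint\!\!\int_0^1\big(1+|x-\theta y-(1-\theta)z|\big)^{-3}\de\theta\de|\mu^\e_t|(y)\de|\mu^\e_t|(z).
\]
Let $L\geq R$. As a function of $x$, the integrand has norm in $L^2(\R^2\setminus B_{2L})$ at most $CL^{-2}$ if $y,z\in B_L$, and at most $C$ in any case. By Minkowski's inequality,
\[
\sup_t\|u^\e(t)\|_{L^2(\R^2\setminus B_{2L})}\leq C_r\Big(\frac1L+\sup_t|\mu^\e_t|(\R^2\setminus B_L)\Big).
\]
We conclude by \eqref{eq:nonconc}.
\end{proof}

The second main result is the following.

\begin{thm}\label{thm:en}
Let $\omega_0\in L^1_c(\R^2)$ have zero mean, and assume one of the following:
\begin{itemize}
\item[(i)] the scheme is (G), $\omega_0\in L^{(1,2)}$, $\kappa\to\infty$ and
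\begin{equation}\label{eq:cond}
\Phi(1/\kappa)^2\,|\log\e|\to0;
\end{equation}
\item[(ii)] the scheme is (G), $\omega_0\in L^{3/2}$ and $\kappa\to\infty$;
\item[(iii)] the scheme is (R), $\omega_0\in L\log L$ and $n\e^2\to\infty$.
\end{itemize}
Then, almost surely in case (iii), along every subsequence given by Theorem \ref{thm:lag},
\[
v^\e\to v\qquad\text{in }C([0,T];L^2(\R^2)),
\]
and $v$ is a conservative weak solution.
\end{thm}
\begin{proof}
Splitting a function $f$ at height $s^{-1/2}$ gives
\begin{equation}\label{eq:llogl}
\Phi_f(s)\leq s^{1/2}+\frac1{\log(e+s^{-1/2})}\int\beta(|f|).
\end{equation}
Hence $\omega_0\in L^{(1,2)}$ in all three cases. Lemma \ref{lem:rear} then gives $v_0\in L^2_{\mathrm{loc}}$, so $v$ is a weak solution by Theorem \ref{thm:lag}. By Lemma \ref{lem:init}, Lemma \ref{lem:ham} and \eqref{eq:nonconc}, we have $v_0\in L^2$ and
\begin{equation}\label{eq:norms}
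\|v^\e(t)\|_{L^2}\to\|v_0\|_{L^2}\qquad\text{uniformly in }t\in[0,T].
\end{equation}
It therefore suffices to prove the strong convergence of $v^\e$.

\step{1}{Case (i).}
Here $\ell=h$ and $\bar\omega^\e(0)=f^\e$. We split $\omega^\e=\omega^\e_g+\omega^\e_b$, where
\[
\omega^\e_g(t,x)=\sum_i\int_{Q_i\setminus E^\e}f^\e(y)\,\varphi_\e(x-X_i(t))\de y
\]
and $\omega_b^\e$ is the same sum with $Q_i\cap E^\e$ in place of $Q_i\setminus E^\e$. By \eqref{eq:close}, if $y\in Q_i\setminus E^\e$ and $\varphi_\e(x-X_i(t))\neq0$, then $|x-X^\e(t,y)|<2\e$. Thus
\[
|\omega^\e_g(t)|\leq C\e^{-2}\,\one_{B_{2\e}}*|\bar\omega^\e(t)|,
\]
and so $\Phi_{\omega_g^\e(t)}\leq C\Phi$. By Lemma \ref{lem:rear}, $\omega^\e_g$ satisfies \eqref{eq:high}.

For $r\leq1$, the function $(K-K_r)*\varphi_\e$ is supported in $B_2$ and bounded by $C(\e+|z|)^{-1}$. Its $L^2$ norm is therefore at most $C|\log\e|^{1/2}$. By Lemma \ref{lem:log} and the concavity of $\Phi$,
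\[
\|(K-K_r)*\omega_b^\e(t)\|_{L^2}\leq C|\log\e|^{1/2}\int_{E^\e}|f^\e|\leq C|\log\e|^{1/2}\,\Phi(1/\kappa).
\]
This tends to zero by \eqref{eq:cond}. Hence \eqref{eq:high} holds, and Lemma \ref{lem:L2} applies.

\step{2}{Case (ii).}
Since the limit is Lagrangian, $\|\omega(t)\|_{L^{3/2}}=\|\omega_0\|_{L^{3/2}}$. We repeat in the plane the argument of \cite{CFLS}. The field $v_r=\varphi_r*v$ solves $\partial_tv_r=-\Pi\dive\big(\varphi_r*(v\otimes v)\big)$, where $\Pi$ is the Leray projector. The right-hand side belongs to $L^\infty((0,T);L^2)$, so
\[
\tfrac12\|v_r(t)\|_{L^2}^2-\tfrac12\|v_r(0)\|^2_{L^2}=\int_0^t\!\!\int\nabla v_r:\big(\varphi_r*(v\otimes v)-v_r\otimes v_r\big)\de x\de s .
\]
By scaling, $\|K(\cdot+a)-K\|_{L^{3/2}}=C|a|^{1/3}$. Young's inequality then gives
\[
\|\varphi_r*(v\otimes v)-v_r\otimes v_r\|_{L^{3/2}}\leq\sup_{|a|\leq2r}\|v(\cdot+a)-v\|_{L^3}^2\leq Cr^{2/3}.
\]
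Moreover, $r^{2/3}\|\nabla v_r\|_{L^3}\leq Cr^{2/3}\|\varphi_r*\omega\|_{L^3}$. The last quantity is at most $C\|\omega\|_{L^{3/2}}$, and at each time it tends to zero as $r\to0$, because $L^3\cap L^{3/2}$ is dense in $L^{3/2}$. By dominated convergence, $\|v(t)\|_{L^2}=\|v_0\|_{L^2}$ for all $t$.

Now let $t_\e\to t$ along a subsequence. Both $v^\e(t_\e)$ and $v(t_\e)$ converge to $v(t)$ in $L^1_{\mathrm{loc}}$, and hence weakly in $L^2$. By \eqref{eq:norms} and what we have just proved, their norms converge to $\|v(t)\|_{L^2}$. Both therefore converge strongly, and it follows that $v^\e\to v$ in $C([0,T];L^2)$.

\step{3}{Case (iii).}
By Proposition \ref{prop:entropy}, \eqref{eq:f} and \eqref{eq:llogl}, for all large $n$ and all $t$,
\[
\Phi_{\omega^\e(t)}(s)\leq\min\Big\{m,\ s^{1/2}+\frac C{\log(e+s^{-1/2})}\Big\}.
\]
Lemma \ref{lem:rear} gives \eqref{eq:high}, and Lemma \ref{lem:L2} concludes the proof.
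\end{proof}

\begin{rem}
Condition \eqref{eq:cond} covers the cases listed in the Introduction. If $\omega_0\in L^p$ with $1<p<\infty$, then $\Phi(s)=o(s^{1/p'})$ by H\"older's inequality. So \eqref{eq:cond} holds for $h\leq\exp(-|\log\e|^{1+p'/2})$. If $\omega_0\in L^{(1,2)}$, then
\[
\Phi(s)^2|\log s|\leq2\int_s^{\sqrt s}\Phi(\sigma)^2\,\frac{\mathrm{d}\sigma}\sigma\to0\qquad\text{as }s\to0 .
\]
So \eqref{eq:cond} holds for $h\leq\exp(-\e^{-a})$ with any $a>0$, and in particular for the parameters of \cite{CCS,Ci}.
\end{rem}

\subsection*{Concluding remarks}
On the deterministic grid we do not reach polynomial meshes. For fixed $\kappa>0$, Lemmas \ref{lem:comp} and \ref{lem:log} only bound the left-hand side of \eqref{eq:comp} by $C\Phi(1/\kappa)+o(1)$. The obstruction is that the few blobs which separate from their cells might cluster. Liouville's theorem controls this for a random sample, but it says nothing about one prescribed configuration.

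These exceptional blobs are also the reason why we do not recover, under our weaker conditions on $h$, two further conclusions of \cite{CCS}: the strong $L^p$ convergence of $\omega^\e$ for $p>1$, and the local energy balance for $6/5\leq p<3/2$.

Proposition \ref{prop:sharp} concerns strong convergence, and it leaves open whether weak limits are Lagrangian when $n\e^2$ stays bounded. Finally, we do not know whether the limits conserve the energy for data in $L^1\cap H^{-1}$ that do not belong to $L^{(1,2)}$.

\end{document}
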